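\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\nr}{{\operatorname{nr}}}
\newcommand{\tors}{{\operatorname{tors}}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}
\newcommand{\by}{\xrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
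\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{rks}[thm]{Remarks}
\newtheorem{qn}[thm]{Question}

\begin{document}
\title{Torsion order of smooth projective threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete set of obstructions to the integral decomposition of the diagonal for threefolds whose Chow group of $0$-cycles is $\Q$-universally trivial. If such a threefold $X$ has a cohomological decomposition of the diagonal, its torsion order is the exponent of $H^4_\nr(X\times X,\Q/\Z)$, and one class in this group detects all $0$-cycles of degree $0$ over all fields. For an arbitrary complex $X$, the primes dividing the torsion order are those detected by unramified cohomology of degree $4$ or by the intermediate Jacobian. This answers part of a question of Kahn in dimension $3$.
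\end{abstract}
\maketitle

\tableofcontents

\subsection*{Introduction}

Let $k$ be an algebraically closed field of exponential characteristic $p$, and let $X$ be a smooth projective connected $k$-variety with $CH_0(X_{k(X)})\otimes\Q\simeq\Q$. Its torsion order $\Tor(X)$ measures the failure of the integral decomposition of the diagonal. For surfaces, Kahn \cite{kahn} computed the prime-to-$p$ part $\Tor^p(X)$ from the torsion in cohomology. He asked whether, in any dimension,
\begin{equation}\tag{$*$}\label{eq0}
\Tor^p(X)=\Tor(X,\sH)
\end{equation}
\cite[Question 2.5]{kahn}. The right hand side is the least common multiple of the integers $\Tor(X,\sH_n)$, where $\Tor(X,\sH_n)$ is the common exponent of the groups
\[F_n(X_K)=H^n_\nr(X_K,(\Q/\Z)'(n-1))/H^n(K,(\Q/\Z)'(n-1)),\qquad K\supseteq k,\]
and $(\Q/\Z)'$ is the prime-to-$p$ part of $\Q/\Z$. By Merkurjev \cite{merk}, the collection of all cycle modules detects the decomposition of the diagonal. The issue is whether Galois cohomology is enough.

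Two new phenomena appear for threefolds. First, the intermediate Jacobian gives an obstruction \cite{vjems}, which is nontrivial for very general cubics \cite{egfs}. Second, Ottem \cite{ottem} has recently found a complex threefold with a cohomological decomposition of the diagonal and no Chow decomposition. His proof uses differential forms in characteristic $2$ and does not exhibit an obstruction on the complex threefold itself. Our first theorem identifies that obstruction.

Write $A_0(X_K)$ for the group of $0$-cycle classes of degree $0$. Let $c(X)$ be the cohomological analogue of $\Tor^p(X)$ (Definition \ref{d1}). Thus $c(X)=1$ means that $X$ has a cohomological decomposition of the diagonal, away from $p$.

\begin{main}\label{tA} Suppose $\dim X=3$. For every $K\supseteq k$ there is a canonical homomorphism
\[\delta:F_4(X_K)\to A_0(X_K)[1/p]\]
whose kernel and cokernel are killed by $c(X)$. If $c(X)=1$, then
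\[A_0(X_{k(X)})[1/p]\simeq H^4_\nr(X\times X,(\Q/\Z)'(3)),\]
the exponent of this group is $\Tor^p(X)$, and \eqref{eq0} holds.
\end{main}

When $c(X)=1$, the inverse of $\delta$ is the pairing with a single unramified class (Corollary \ref{c2}). This class therefore detects every nonzero element of $A_0(X_K)[1/p]$, although all these elements have trivial \'etale cycle class.

Suppose now that $k=\C$, and let $J$ be the intermediate Jacobian of the threefold $X$. Let $j(X)$ be the least positive integer $j$ such that multiplication by $j$ on $J$ factors through the Jacobian of a smooth projective curve, possibly disconnected.

\begin{main}\label{tB} One has
\[\Tor(X)\mid j(X)\Tor(X,\sH_3)\Tor(X,\sH_4),\qquad j(X)\mid \Tor(X)^2.\]
Hence $\Tor(X)$ and $j(X)\Tor(X,\sH_4)$ have the same prime divisors. In particular, $X$ has a Chow decomposition of the diagonal if and only if $J$ is a direct factor of a Jacobian and $F_4(X_K)=0$ for all $K$.
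\end{main}

No rational connectedness is assumed. The Jacobian can be left out of this statement unless it carries Hodge classes of a specific exceptional kind.

\begin{main}\label{tC} Let $\ell$ be a prime. Suppose that $\ell\nmid j(X)$, or that $J$ satisfies condition $(D_\ell)$ of Definition \ref{d2}. Then
\[\ell\mid\Tor(X)\iff \ell\mid\Tor(X,\sH_4).\]
The hypothesis holds if $\ell\ge\dim J$. It holds for all $\ell$ if $b_3(X)\le 6$, or if the Hodge group of $J$ is the full symplectic group.
\end{main}

Degree $4$ cannot be lowered in these theorems (Corollary \ref{c4}). They do not settle \eqref{eq0} in full. At primes dividing $c(X)$ we obtain bounds and not an equality, and we prove nothing in dimension $\ge4$.

The map $\delta$ comes from a known exact sequence comparing motivic and \'etale motivic cohomology, see \cite[\S2]{cycletale}. Relations between $H^4_\nr$ and torsion cycles of codimension $3$ were found by Voisin \cite{v4} and Ma \cite{ma}, and generalised by Schreieder \cite{sch}. Section \ref{s3} builds on Voisin's study of the \emph{cohomological} decomposition of the diagonal for rationally connected threefolds \cite{vinv,vjems}. The Chern class computation of Section \ref{s4} is modelled on Mattuck's computation for Picard bundles \cite{mattuck}. For surfaces, Sato and Yamazaki \cite{sy} have refined Kahn's results in a different direction.

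\section{Three torsion orders}

\subsection{Conventions} From now on, all abelian groups are tensored with $\Z[1/p]$, and $\Lambda=(\Q/\Z)'$. We write $H^i(V,\Z(n))$ and $H^i(V,\Lambda(n))$ for motivic cohomology, and add the subscript ``\'et'' for the \'etale versions. We abbreviate $H^n_\nr(V,\Lambda(n-1))$ to $H^n_\nr(V)$. Over $\C$, the groups $H^i(V,\Z)$ without a twist are Betti cohomology groups.

\begin{ass} $X$ is a smooth projective connected threefold over $k$ with $CH_0(X_{k(X)})\otimes\Q\simeq\Q$. We fix a point $x\in X(k)$.
\end{ass}

Put $t=\Tor^p(X)$ and $m_n=\Tor(X,\sH_n)$. Thus $t$ is the least positive integer prime to $p$ such that $t(\Delta_X-X\times x)$ is rationally equivalent to a cycle supported on $D\times X$, for some closed subset $D\subsetneq X$. We use the following facts from \cite[\S\S1--2]{kahn}.
\begin{itemize}
\item The integer $t$ kills $A_0(X_K)$ and $F_n(X_K)$ for all $K$ and $n$. It is the order of $\eta-x\in A_0(X_{k(X)})$, where $\eta$ is the generic point.
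\item One has $m_{n-1}\mid m_n$.
\item The integer $m_2$ kills the Brauer group of $X$ and the torsion of its N\'eron--Severi group.
\item One has $b_1(X)=0$, and $b_2(X)$ is the Picard number.
\end{itemize}
In particular, $A_0(X_K)$ is the torsion subgroup of $CH^3(X_K)$.

\begin{defn}\label{d1} The \emph{cohomological torsion order} $c=c(X)$ is the least positive integer prime to $p$ for which there is a cycle $\Gamma$ supported on $D\times X$, $D\subsetneq X$, such that
\begin{equation}\label{eqf}
f=c(\Delta_X-X\times x)-\Gamma\in CH^3(X\times X)
\end{equation}
has zero class in $H^6_\et(X\times X,\Z_\ell(3))$ for all $\ell\ne p$.
\end{defn}

The integers with this property form an ideal, so $c\mid t$. Over $\C$, the condition says that $f$ has zero class in $H^6(X\times X,\Z)$.

\subsection{The correspondence $f$} For a correspondence $g$, put $g_*=pr_{2*}(g\cdot pr_1^*(-))$ and $g^*=({}^tg)_*$. We fix $f$ as in \eqref{eqf}.

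\begin{lemma}\label{l1} Let $K\supseteq k$.\\
a) $f_*$ is multiplication by $c$ on $A_0(X_K)$, and $f^*$ is multiplication by $c$ on $F_n(X_K)$.\\
b) Both $f_*$ and $f^*$ kill the torsion of $H^i_\et(X_K,\Z(n))$. They map this group into $rH^i_\et(X_K,\Z(n))$ for every $r>0$.
\end{lemma}

\begin{proof} a) Every $0$-cycle can be moved off $D_K$, so $\Gamma_*$ kills $CH_0(X_K)$. The correspondence $X\times x$ kills cycles of degree $0$. If $a$ is an unramified class, then $\Gamma^*a$ vanishes on $X_K\setminus D_K$, hence is zero, while $(X\times x)^*a$ is constant.

b) For $r$ prime to $p$, a correspondence acts on $H^*_\et(X_K,\mu_r^{\otimes n})$ through its cycle class. Hence $f_*$ and $f^*$ vanish on these groups. Now the $r$-torsion of $H^i_\et(X_K,\Z(n))$ is a quotient of $H^{i-1}_\et(X_K,\mu_r^{\otimes n})$, and $H^i_\et(X_K,\Z(n))/r$ embeds in $H^i_\et(X_K,\mu_r^{\otimes n})$.
\end{proof}

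\section{Unramified cohomology of degree $4$}

\subsection{The comparison sequence} Let $\alpha$ be the projection from the \'etale site to the Zariski site. By the Beilinson--Lichtenbaum conjecture, which is a theorem \cite{voe2}, one has
\[\Z(n)\simeq\tau_{\le n+1}R\alpha_*\Z(n)_\et,\qquad R^{n+2}\alpha_*\Z(n)_\et\simeq R^{n+1}\alpha_*\Lambda(n).\]
For $V$ smooth over an extension of $k$, this gives an exact sequence
\[H^{n+2}_\et(V,\Z(n))\to H^{n+1}_\nr(V)\to H^{n+3}(V,\Z(n))\to H^{n+3}_\et(V,\Z(n))\]
(see \cite[\S2]{cycletale}). Its third term is $0$ for $n=2$ and $CH^3(V)$ for $n=3$. We obtain exact sequences
\begin{gather}
H^4_\et(V,\Z(2))\to H^3_\nr(V)\to0,\label{eq1}\\
H^5_\et(V,\Z(3))\to H^4_\nr(V)\by{\delta}CH^3(V)\to H^6_\et(V,\Z(3)).\label{eq2}
\end{gather}
They come from exact triangles in Voevodsky's category of motivic complexes \cite{voe1}. They therefore commute with pull-backs, with transfers for finite field extensions, and with the action of $CH^3(X\times X)$ when $V=X_K$.

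Take $V=X_K$. The image of $\delta$ is torsion. Moreover $\delta$ kills constant classes, since $CH^3(\Spec K)=0$. This defines the map $\delta:F_4(X_K)\to A_0(X_K)$ of Theorem \ref{tA}.

\begin{thm}\label{t1} For every $K\supseteq k$, the integer $c$ kills $F_3(X_K)$ and the kernel and cokernel of $\delta:F_4(X_K)\to A_0(X_K)$. Consequently
\[m_3\mid c,\qquad \lcm(c,m_4)\mid t\mid c\,m_4.\]
\end{thm}

\begin{proof} Let $a$ lie either in $F_3(X_K)$ or in the kernel of $\delta$. By \eqref{eq1} or \eqref{eq2}, it comes from an \'etale motivic class. By Lemma \ref{l1} b), the element $ca=f^*a$ is then divisible by $t$. As it lies in a group killed by $t$, it is zero.

Let $z\in A_0(X_K)$. Its image in $H^6_\et(X_K,\Z(3))$ is torsion, hence is killed by $f_*$. So $cz=f_*z$ has zero image in this group. By \eqref{eq2}, it lies in the image of $\delta$.

It follows that $cm_4$ kills $A_0(X_{k(X)})$, that is, $t\mid cm_4$. We already know that $c$ and $m_4$ divide $t$.
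\end{proof}

Thus the $\ell$-primary part of \eqref{eq0} holds for every prime $\ell\nmid c$.

\subsection{The case $c=1$}

\begin{cor}\label{c1} Suppose $c=1$. For every smooth projective connected $k$-variety $Y$, there is an isomorphism
\[H^4_\nr(Y\times X)\simeq H^4_\nr(Y)\oplus A_0(X_{k(Y)}).\]
In particular $H^4_\nr(X\times X)\simeq A_0(X_{k(X)})$, and this group has exponent $t$.
\end{cor}

\begin{proof} The point $x$ splits the cycle module $K\mapsto H^*_\nr(X_K)$ into the sum of Galois cohomology and $K\mapsto F_*(X_K)$. A point of codimension $1$ of $Y\times X$ either dominates $Y$, or is the generic point of the fibre over a point $y\in Y^{(1)}$. Hence
\[H^4_\nr(Y\times X)=H^4_\nr(Y)\oplus\ker\Big(F_4(X_{k(Y)})\to\bigoplus_{y\in Y^{(1)}}F_3(X_{k(y)})\Big).\]
By Theorem \ref{t1}, the groups $F_3$ vanish and $\delta$ is bijective. Finally $H^4_\nr(X)=0$, because $k(X)$ has cohomological dimension $3$.
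\end{proof}

Since $m_4\mid\Tor(X,\sH)\mid t$, Theorem \ref{t1} and Corollary \ref{c1} prove Theorem \ref{tA}.

Still assuming $c=1$, let $a_X\in H^4_\nr(X\times X)$ be the class corresponding to $\eta-x$. For a $0$-cycle $z=\sum n_PP$ on $X_K$, set
\[\langle z,a_X\rangle=\sum n_P\operatorname{Cor}_{K(P)/K}\big(a_X|_{P\times X}\big)\in H^4_\nr(X_K)\subseteq H^4(K(X),\Lambda(3)).\]
This is Merkurjev's pairing \cite{merk} on the first factor, over the function field of the second. It depends only on the rational equivalence class of $z$.

\begin{cor}\label{c2} Suppose $c=1$. Then $\delta\langle z,a_X\rangle=z$ for all $K\supseteq k$ and all $z\in A_0(X_K)$. In particular, $z=0$ if and only if $\langle z,a_X\rangle=0$.
\end{cor}

\begin{proof} Apply \eqref{eq2} to $V=X\times X$, and put $\Theta=\delta(a_X)\in CH^3(X\times X)$. Over the generic point of the first factor, $\Theta$ restricts to $\eta-x$. So $\Theta$ differs from $\Delta_X-X\times x$ by a cycle which does not dominate the first factor, and $\Theta_*z=z$. Since $\delta$ commutes with pull-backs and transfers, $\delta\langle z,a_X\rangle=\Theta_*z$.
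\end{proof}

\section{The intermediate Jacobian}\label{s3}

In the rest of the paper, $k=\C$. By \cite{bs}, one has $h^{i,0}(X)=0$ for $i>0$. So $J$ is a principally polarised abelian variety, of dimension $g$ say, with $H_1(J,\Z)=H^3(X,\Z)/\tors$.

Curves may be disconnected, so the integers $n$ such that multiplication by $n$ on $J$ factors through a Jacobian form an ideal. Its positive generator is $j=j(X)$. If $g\le3$, then $J$ is a product of Jacobians and $j=1$. For $g\ge1$ one has $j\mid(g-1)!$. Indeed, let $\theta$ be the polarisation and write $\theta^{g-1}$ as a $1$-cycle $\sum n_iu_{i*}[C_i]$, with $C_i$ smooth. After identifying $J$ with its dual, the endomorphism $\sum n_iu_{i*}u_i^*$ is multiplication by $\pm(g-1)!$.

\subsection{Algebraic classes} A cycle $\Gamma$ of codimension $3$ supported on $D\times X$ can be written
\begin{equation}\label{eq3}
\Gamma=(i\times1)_*\Gamma',\qquad \Gamma'\in CH^2(S\times X),
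\end{equation}
where $i:S\to X$ is a morphism from a smooth projective surface, possibly disconnected. To see this, let $Z\subsetneq X$ be the first projection of a component of $\Gamma$. Choose a surface containing $Z$ and smooth at the generic point of $Z$. Resolve it without changing its smooth locus. The component then lifts birationally.

The next argument is essentially Voisin's \cite[\S4]{vjems}.

\begin{lemma}\label{l2} $j\mid c^2$.
\end{lemma}

\begin{proof} We work with cohomology modulo torsion. By \eqref{eqf} and \eqref{eq3}, $c=\Gamma'_*i^*$ on $H^3(X)$. Transposing gives $c=i_*\Gamma'^*$. Thus $c^2$ is the composition
\[H^3(X)\by{\Gamma'^*}H^1(S)\by{i^*i_*}H^3(S)\by{\Gamma'_*}H^3(X).\]
The middle map is induced by the $1$-cycle $(i\times i)^*\Delta_X$ on $S\times S$. It therefore factors through $H^1(C)$, where $C$ is the normalisation of the support of this cycle. All these maps are morphisms of integral Hodge structures, up to twist. So multiplication by $c^2$ on $J$ factors through the Jacobian of $C$.
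\end{proof}

\begin{lemma}\label{l3} a) The integer $m_3$ kills the torsion of $H^*(X,\Z)$ and of $H^*(X\times X,\Z)$.\\
b) Let $Y$ be smooth projective, and let $w\in H^4(X\times Y,\Z)$ be a Hodge class vanishing on $x\times Y$. Then $m_3w$ is algebraic.
\end{lemma}

\begin{proof} a) The group $H^2(X,\Z)_\tors$ is the torsion of the N\'eron--Severi group, and $H^3(X,\Z)_\tors$ is the Brauer group. Both are killed by $m_2$, which divides $m_3$. Poincar\'e duality gives the same result in degrees $4$ and $5$, and the other degrees have no torsion. The K\"unneth sequences split, which gives the statement for $X\times X$.

b) We may assume $Y$ connected. Write $t(\Delta_X-X\times x)=(i\times1)_*\Gamma'$ as in \eqref{eq3}, and let this identity act contravariantly on the factor $X$. We find that $tw$ is the push-forward of a Hodge class in $H^2(S\times Y,\Z)$. Hence $tw$ is algebraic.

For $V$ smooth projective, let $Z^4(V)$ be the group of integral Hodge classes of degree $4$ modulo algebraic classes. There is a functorial surjection
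\[H^3_\nr(V)\to Z^4(V)_\tors\]
(\cite[Th.~3.7]{ctv}, \cite[Th.~1.1]{cycletale}). Lift the class of $w$ to $a\in H^3_\nr(X\times Y)$. Since $w$ vanishes on $x\times Y$, we may subtract from $a$ the pull-back of $a|_{x\times Y}$. Then $a$ lies in the summand $F_3(X_{\C(Y)})$ of $H^3_\nr(X_{\C(Y)})$, so $m_3a=0$.
\end{proof}

\subsection{The bound}

\begin{thm}\label{t2} For every $K\supseteq\C$, the integer $jm_3$ kills the cokernel of $\delta:F_4(X_K)\to A_0(X_K)$. Hence $t\mid jm_3m_4$.
\end{thm}

\begin{proof} Put $m=m_3$. Choose divisors $D_i$ forming a basis of $H^2(X,\Z)/\tors$, and classes $b_i\in H^4(X,\Z)$ forming the dual basis modulo torsion. Choose a curve $C$ such that multiplication by $j$ on $J$ factors through its Jacobian. By Poincar\'e duality, this factorisation is given by Hodge classes
\[\phi\in H^3(X,\Z)\otimes H^1(C,\Z),\qquad\psi\in H^1(C,\Z)\otimes H^3(X,\Z)\]
with $\psi_*\phi_*=j$ on $H^3(X,\Q)$. By Lemma \ref{l3} b), the classes $mb_i$, $m\phi$ and $m\psi$ are algebraic. We fix cycles representing them.

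The class
\[\epsilon=j\Big([\Delta_X]-[X\times x]-[x\times X]-\sum_i(D_i\times b_i+b_i\times D_i)\Big)-\psi\circ\phi\]
acts by zero on $H^*(X,\Q)$, hence is torsion. By Lemma \ref{l3} a),
\begin{equation}\label{eq4}
m\epsilon=0\quad\text{in }H^6(X\times X,\Z).
\end{equation}

Consider the coefficient sequence
\[0\to H^5(X_K,\Z(3))\otimes\Lambda\to H^5(X_K,\Lambda(3))\by{\beta}A_0(X_K)\to0,\]
and put $N=\ker\beta$. As $A_0(X_K)$ has finite exponent, $N$ contains every divisible subgroup of $H^5(X_K,\Lambda(3))$. Denote by $\cl$ the maps from motivic to \'etale cohomology.

Let $z\in A_0(X_K)$. Choose $\tilde z$ with $\beta\tilde z=z$, and put $w=\cl(\tilde z)\in H^5_\et(X_K,\Lambda(3))$. We claim that
\begin{equation}\label{eq5}
jmw\in\cl(N).
\end{equation}
An integral Betti class on a product of smooth projective complex varieties defines compatible \'etale classes with finite coefficients, which we may pull back to $K$. So Betti correspondences, algebraic or not, act on \'etale cohomology over $K$ with coefficients in $\Lambda$. The algebraic ones also act on motivic cohomology, compatibly with $\cl$. We apply \eqref{eq4} to $w$ and examine the terms, using that $H^a(K,\Lambda(n))=0$ for $a>n$.

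\begin{enumerate}
\item The action of $[X\times x]$ factors through $H^{-1}_\et(K,\Lambda)=0$.
\item The class $[x\times X]_*w$ comes from $x^*\tilde z\in H^5(K,\Lambda(3))=0$.
\item Since $mb_i$ is algebraic, $(mb_i\times D_i)_*w$ is the product of $D_i$ with a class coming from $H^3(K,\Lambda(2))=0$.
\item The class $(D_i\times mb_i)_*w$ equals $\cl(u_i\cdot mb_i)$ for some $u_i\in H^1(K,\Lambda(1))=K^*\otimes\Lambda$. This group is divisible, so $u_i\cdot mb_i\in N$.
\item Put $v=(m\phi)_*\tilde z\in H^3(C_K,\Lambda(2))$. This group is divisible, because $H^4(C_K,\Z(2))=CH^2(C_K)=0$. Write $v=mv'$. Then
\[m(\psi\circ\phi)_*w=\psi_*\cl(v)=\cl\big((m\psi)_*v'\big).\]
The class $(m\psi)_*v'$ lies in the image of a divisible group, hence in $N$.
\end{enumerate}
This proves \eqref{eq5}.

Apply the \'etale Bockstein $H^5_\et(X_K,\Lambda(3))\to H^6_\et(X_K,\Z(3))$ to \eqref{eq5}. It kills $\cl(N)$ and sends $w$ to $\cl(z)$. Hence $\cl(jmz)=0$, and $jmz$ lies in the image of $\delta$ by \eqref{eq2}.
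\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}] The two divisibilities follow from Theorem \ref{t2} and Lemma \ref{l2}, since $c\mid t$. The remaining assertions follow from $m_3\mid m_4\mid t$.
\end{proof}

\section{Eliminating the Jacobian}\label{s4}

\begin{defn}\label{d2} Let $\ell$ be a prime, and take cohomology with coefficients in $\Z_{(\ell)}$. We say that $J$ satisfies $(D_\ell)$ if every Hodge class in $H^{2\ell-1}(J)\otimes H^1(J)$ is a sum of products $(d_1\cdots d_{\ell-1}\otimes1)\cdot e$, where $d_i\in H^2(J)$ and $e\in H^1(J)\otimes H^1(J)$ are Hodge classes.
\end{defn}

\begin{ex}\label{ex1} Suppose that the Hodge group of $J$ is $Sp_{2g}$. The standard representation occurs in its exterior power of degree $2\ell-1$ once if $\ell\le g$, and not at all otherwise. In the first case, the rational Hodge classes are spanned by $(\theta^{\ell-1}\otimes1)\cdot e$, where $e$ is the tensor given by the polarisation. In a symplectic basis, this class has a coefficient $\pm(\ell-1)!$. So it generates the Hodge classes over $\Z_{(\ell)}$. Thus $(D_\ell)$ holds for all $\ell$.
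\end{ex}

\begin{prop}\label{p1} If $J$ satisfies $(D_\ell)$ and $\ell\nmid m_3$, then $\ell\nmid j$.
\end{prop}

\begin{proof} We may assume $g\ge1$. In this proof, ``integral'' and ``algebraic'' refer to coefficients in $\Z_{(\ell)}$. By Lemma \ref{l3}, the cohomology of $X$ is torsion-free, its even part is algebraic, and all Hodge classes in $H^1(J)\otimes H^3(X)$ are algebraic. Since $H^3(X)\simeq H^1(J)$ up to twist, $(D_\ell)$ shows that all Hodge classes in $H^{2\ell-1}(J)\otimes H^3(X)$ are algebraic as well.

\emph{Step 1. Let $\gamma\in H^{2r-3}(J)\otimes H^3(X)$ be algebraic. Then there is a class $\sE\in K_0(J\times X)\otimes\Z_{(\ell)}$ such that $\ch(\sE)$ is integral, lies in $H^{\mathrm{odd}}(J)\otimes H^3(X)$, and equals $\gamma$ plus terms of higher degree.}

Represent $\gamma$ by a cycle, and let $\sE_0$ be the corresponding combination of structure sheaves. Then $\ch(\sE_0)$ is $\gamma$ plus higher terms. In the same way, lift a homogeneous basis of $H^{\mathrm{even}}(X)$ to classes $\xi_i\in K_0(X)\otimes\Z_{(\ell)}$. The matrix $\chi(\xi_i\xi_{i'})$ is block anti-triangular, and its anti-diagonal blocks are the Poincar\'e pairings. It is therefore invertible. Let $(\xi_i')$ be the dual basis, and put
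\[\sE=\sE_0-\sum_i pr_{J*}(\sE_0\cdot\xi'_i)\boxtimes\xi_i.\]
By Grothendieck--Riemann--Roch, $\ch(\sE)$ is the component of $\ch(\sE_0)$ in $H^{\mathrm{odd}}(J,\Q)\otimes H^3(X,\Q)$.

To see that it is integral, we use topological $K$-theory. As $J$ is a real torus, $K^*(J)$ is free and $\ch$ maps it onto $H^*(J,\Z)$. By the K\"unneth formula, the component in question lies in $\ch K^1(J)\otimes\ch K^1(X)\otimes\Z_{(\ell)}$. Since $H^1(X,\Z)=0$, an element of $K^1(X)$ vanishes on the $2$-skeleton of $X$. So the degree $3$ term of its Chern character is integral. This completes Step 1.

\emph{Step 2. Normalisation.} Let $\gamma\in H^1(J)\otimes H^3(X)$ be the class of the canonical isomorphism $H_1(J)\simeq H^3(X)$, and take $\sE$ as in Step 1. We claim that $\ch_r(\sE)$ is algebraic for $3\le r\le\ell+1$. For $r=\ell+1$, it is an integral Hodge class in $H^{2\ell-1}(J)\otimes H^3(X)$, and we have seen that such classes are algebraic. For $r\le\ell$, multiply $\sE$ by an integer prime to $\ell$ so that it lies in $K_0(J\times X)$, and use the formula
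\begin{equation}\label{eq6}
\log c_\bullet(\sE)=\sum_{r\ge1}(-1)^{r-1}(r-1)!\,\ch_r(\sE)
\end{equation}
for the total Chern class. As $c_1(\sE)=0$, the term of degree $2r$ on the left only involves denominators $\le r/2$. These and $(r-1)!$ are prime to $\ell$, which proves the claim.

Using Step 1, we may now remove $\ch_3(\sE),\dots,\ch_{\ell+1}(\sE)$ one after the other. After clearing denominators, we obtain $\sE\in K_0(J\times X)$ with
\[\ch(\sE)=u\gamma+\rho,\qquad\rho\in H^{\ge2\ell+1}(J)\otimes H^3(X),\]
where $\rho$ is integral and $u$ is prime to $\ell$.

\emph{Step 3. A $1$-cycle on $J\times J$.} Using the projections of $J\times J\times X$, put
\[\sA=pr_{12*}(pr_{13}^*\sE\cdot pr_{23}^*\sE)\in K_0(J\times J).\]
The product of the two Chern characters already has degree $6$ on $X$. So only the constant term of the Todd class contributes, and
\[\ch(\sA)=pr_{12*}(pr_{13}^*\ch\sE\cdot pr_{23}^*\ch\sE).\]
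Hence $\ch(\sA)$ is integral and $\ch_r(\sA)=0$ for $2\le r\le\ell$. Moreover, by Poincar\'e duality on $H^3(X)$, the class $P=\ch_1(\sA)\in H^1(J)\otimes H^1(J)$ is a perfect tensor.

Since $\ell\mid(r-1)!$ for $r>\ell$, formula \eqref{eq6} for $\sA$ gives
\[c_\bullet(\sA)=\exp(P)\exp(\ell\omega),\]
where $\omega$ is a sum of integral classes of positive even degree. In the cohomology of a torus, such classes have integral divided powers. Thus $\exp(P)$ is integral and $\exp(\ell\omega)\equiv1\pmod\ell$. Therefore
\[c_{2g-1}(\sA)\equiv\frac{P^{2g-1}}{(2g-1)!}\pmod\ell.\]
The right hand side is a perfect tensor in
\[H^{2g-1}(J)\otimes H^{2g-1}(J)=H_1(J)\otimes H_1(J),\]
since its matrix is, up to signs, the matrix of cofactors of $P$.

Write $c_{2g-1}(\sA)=\sum n_i(v_i,v_i')_*[C_i]$, where the $C_i$ are smooth curves and $v_i,v_i':C_i\to J$ are morphisms. The homomorphism
\[h=\sum n_iv'_{i*}v_i^*:\hat J\to J\]
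factors through the Jacobian of $\coprod C_i$. Its action on first homology is given, up to sign, by the component of $c_{2g-1}(\sA)$ in $H_1(J)\otimes H_1(J)$. So $h$ is an isogeny of degree prime to $\ell$. Multiplication by $\deg h$ on $J$ factors through $h$, hence $j\mid\deg h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}] If $\ell\mid m_4$, then $\ell\mid t$. Suppose that $\ell\nmid m_4$. Then $\ell\nmid m_3$. We also have $\ell\nmid j$, by hypothesis or by Proposition \ref{p1}. So $\ell\nmid t$ by Theorem \ref{t2}. The last assertions follow from Example \ref{ex1} and the remarks on $j$ at the beginning of Section \ref{s3}.
\end{proof}

\section{Trivial birational motives of threefolds}

Theorems \ref{tA}, \ref{tB} and \ref{tC} combine into the following criterion.

\begin{cor}\label{c3} Let $X$ be a smooth projective complex threefold with $CH_0(X)=\Z$. The following conditions are equivalent:
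\begin{enumerate}
\item[(i)] $X$ has a Chow decomposition of the diagonal;
\item[(ii)] $X$ has a cohomological decomposition of the diagonal, and $H^4_\nr(X\times X,\Q/\Z(3))=0$;
\item[(iii)] $J$ is a direct factor of a Jacobian, and $F_4(X_K)=0$ for all $K\supseteq\C$.
\end{enumerate}
If $J$ satisfies $(D_\ell)$ for every prime $\ell<g$, the condition on $J$ may be omitted from {\rm(iii)}.\qed
\end{cor}

\begin{cor}\label{c4} There is a rationally connected smooth projective complex threefold $X$ such that $F_n(X_K)=0$ for all $n\le3$ and all $K\supseteq\C$, while
\[H^4_\nr(X\times X,\Q/\Z(3))\ne0.\]
\end{cor}

\begin{proof} By \cite[Th.~1.1]{ottem}, there is a quartic double solid with $10$ nodes whose desingularisation has a cohomological decomposition of the diagonal and no Chow decomposition. For this threefold, $c=1$ and $t>1$. Apply Theorem \ref{t1} and Corollary \ref{c1}.
\end{proof}

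\begin{rks} a) If $b_3(X)\le6$, Theorem \ref{tB} gives
\[\Tor(X,\sH_4)\mid\Tor(X,\sH)\mid\Tor(X)\mid\Tor(X,\sH_4)^2.\]
So unramified cohomology of degree $4$ bounds the exponent of unramified cohomology in all higher degrees.\\
b) If $\Tor(X)$ is squarefree and the hypothesis of Theorem \ref{tC} holds for all $\ell$, then \eqref{eq0} holds exactly.\\
c) The method is tied to dimension $3$, because the map $\delta$ of \eqref{eq2} takes values in cycles of codimension $3$. In dimension $d$, the kernel of the \'etale motivic cycle map on $0$-cycles involves Zariski cohomology groups $H^i(X_K,R^n\alpha_*\Lambda)$ with $i\le d-3$. Only those with $i=0$ are unramified cohomology groups.
\end{rks}

\begin{qn} Is there a threefold with $b_3(X)=0$ and $\Tor(X)\ne\Tor(X,\sH_4)$? By Theorem \ref{tB}, the two integers have the same prime divisors.
\end{qn}

\end{document}
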